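# The Corrected Kiefer–Wolfowitz Procedure: Sharp Regret Constants and Optimization Regimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the minimization of a smooth function of $d$ variables from noisy evaluations, each of which is charged its suboptimality. The optimal regret over $T$ periods is known to have order $d\sqrt T$. We determine its constant. Around every $C^3$ function with a unique, interior, nondegenerate minimizer, the minimax regret is $(1+o(1))\,d\sqrt{T/I}$, where $I$ is the Fisher information of the noise. The constant does not depend on the curvature, and convexity is not needed. If the horizon is unknown, the constant is strictly larger in every dimension, by a factor that tends to $\sqrt2$ as $d\to\infty$. We also find the exact asymptotic loss in the extremum-control problem, where the minimizer and the minimum value drift slowly.

The lower bounds apply a posterior Cramér–Rao inequality to batches of queries. The upper bounds use a Kiefer–Wolfowitz procedure with score-corrected observations.

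## I. Introduction

We consider the basic problem of stochastic bandit optimization. In period $t=1,2,\dots$ a learner queries a point $x_t$ and observes

$$y_t=f(x_t)+v_t, \tag{Bandit Model}$$

where $f$ is unknown and the $v_t$ are i.i.d. with known density $h$. A policy $\pi$ chooses $x_t$ as a measurable function of $y_1,\dots,y_{t-1}$ and an independent random seed. Its regret is

$$R_T(\pi,f)=\mathbb E\sum_{t\le T}\big(f(x_t)-\min f\big).$$

The model goes back to Kiefer and Wolfowitz [3]. For smooth, strongly convex $f$, the optimal regret has order $d\sqrt T$ [4], [5]. In two neighboring problems, root finding and the finite-armed bandit, Lai and Robbins found the leading constant as well [6], [7]. To our knowledge the constant has remained unknown here, as has its dependence on the curvature of $f$ and on the noise law.

We take our approach from filtering. Banerjee and Gurvich [1] observed that the posterior Cramér–Rao bound, which is loose when applied period by period, becomes tight when time is grouped into batches. The batched bound is matched by Goggin's filter [2], which passes the observations through the score $\phi=-h'/h$. We carry this idea over to a problem in which the learner chooses its own measurements. With $I=\mathbb E\phi(v)^2$, we

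1. show that the minimax regret with a known horizon is $(1+o(1))\,d\sqrt{T/I}$;
2. show that an unknown horizon raises the constant by a factor between $3/(2\sqrt2)$ and $\sqrt2$, which tends to $\sqrt2$ as $d\to\infty$; and
3. find the optimal long-run loss, with its constant, for tracking a slowly drifting quadratic.

### A. Technical Contributions

**Batching the queries:** An informal scalar calculation shows the difficulty. Let $f(x)=\alpha+(x-m)^2/2$. Making $n$ queries at distance $c$ from $m$, on both sides, costs $nc^2/2$. They locate $m$ with variance $1/(Inc^2)$, so using the estimate for $T$ periods costs $T/(2Inc^2)$. The best total is $\sqrt{T/I}$.

The usual lower bound does not reach this value. If $D(t)$ is twice the regret, the information collected by time $t$ is about $ID(t)$. The Cramér–Rao bound then gives $D'\ge1/(ID)$, hence only $R_T\gtrsim\sqrt{T/(2I)}$. The loss occurs because one deviation $x_t-m$ is counted both as an estimation error and as a probe.

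Batching separates the two roles. The regret of a batch splits into the scatter of the queries about their mean and the error of that mean. We show that only the scatter counts as information. To do so, we perturb the unknown function in a direction chosen after the data have been seen.

**Batching the drift:** For a moving optimum we use a sliding batch. It is long enough for the drift of the minimum value to hide the batch mean, and short enough for the minimizer to be nearly constant. As in [1], the observation noise enters the answer through its Fisher information, and the driving noise only through its covariance.

## II. Literature review

Regret of order $\sqrt T$, in some cases up to logarithms, is obtained for smooth, strongly convex objectives in [4], [8]–[11]. Shamir [5] proved the lower bound $\Omega(d\sqrt T)$, even for quadratics. Without convexity, nondegenerate optima also allow $\sqrt T$ up to logarithms [12]. These bounds do not have matching constants. Yu et al. [13] obtain tight Hessian-dependent bounds for the error of the final estimate in quadratic bandits, a criterion under which probing is free.

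The use of regret as a budget for Fisher information, together with the van Trees inequality [14], appears in Keskin and Zeevi [15] for pricing and in Ziemann and Sandberg [16] for adaptive control. The scatter of past actions is the measure of information in [15]. Wang and Janson [17] compute the exact regret of one particular adaptive controller. Colin et al. [18] optimize exploration within an approximate model of regret, and the recent preprint [19] studies sharp constants for a related trade-off between probing and identification. The balance between probing cost and inverse information is therefore not new. Our contribution is to prove it exact for bandit optimization, against all policies and over nonparametric classes, and to find how it changes with an unknown horizon or a moving optimum.

Tracking a drifting extremum is a classical dual-control problem [20], [21]. Rates under adversarial drift are given in [22]. We know of no earlier sharp constant, valid against all policies, in the presence of observation noise.

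Several tools are borrowed. Score transformations in stochastic approximation go back at least to [23], and our location estimator is a one-step estimator as in [24]. Probes shaped by the Hessian are used in [13]. Lemma 4 takes the place of the Fisher-information central limit theorem [25] used in [1], and follows the variational approach of [26]. No theorem of [1] is needed below.

**Notation and organization.** We write $|\cdot|$ for the Euclidean norm, $|x|_H^2=x^\top Hx$, $e_i$ for the unit vectors and $\|\cdot\|_2$ for the $L^2$ norm of a random vector. The constant $C$ may change from line to line. The dimension is fixed in all limits in $T$ or $\varepsilon$.

Sections III and IV state the problems and results. Sections V and VI prove the lower bounds, and Sections VII and VIII the upper bounds. Lemmas are proved in the appendix.

## III. Optimization regimes

**Assumption 1 (observation noise).** The density $h$ is positive and $C^3$, with mean zero and finite variance. The functions $\phi'$ and $\phi''$ are bounded.

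This assumption holds throughout. It covers Gaussian, logistic and finite-variance Student noise. Integration by parts gives $\mathbb E\phi(v)=0$ and $\mathbb E\phi'(v)=I\in(0,\infty)$.

Let $\mathcal X=[0,1]^d$. Let $\mathcal F_M$ be the set of $f$ with $\|f\|_{C^3(\mathcal X)}\le M$ that have a minimizer $m_f$ at distance at least $1/M$ from the boundary and satisfy

$$f(x)-f(m_f)\ge|x-m_f|^2/M,\qquad x\in\mathcal X.$$

Every $C^3$ function whose minimizer is unique, interior and has a positive definite Hessian has a $C^3$ neighborhood inside some $\mathcal F_M$. Fix a class $\mathcal U\subset\mathcal F_M$ with nonempty interior in $C^3(\mathcal X)$. It may be all of $\mathcal F_M$ or an arbitrarily small ball. With queries in $\mathcal X$, define

$$\mathcal V_T=\inf_\pi\sup_{f\in\mathcal U}R_T(\pi,f), \tag{Known horizon}$$

$$\mathcal A=\inf_\pi\limsup_{T\to\infty}\,T^{-1/2}\sup_{f\in\mathcal U}R_T(\pi,f). \tag{Unknown horizon}$$

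In the third regime, queries range over $\mathbb R^d$ and the objective moves. Starting from $m_0=0$ and $\alpha_0=0$,

$$m_t=m_{t-1}+\varepsilon w_t,\qquad \alpha_t=\alpha_{t-1}+\varepsilon z_t,\qquad y_t=\alpha_t+\tfrac12|x_t-m_t|_H^2+v_t.$$

The learner knows $H\succ0$, $\varepsilon$ and the noise laws, but sees neither $m_t$ nor $\alpha_t$.

**Assumption 2 (driving noise).** The sequences $(w_t)$, $(z_t)$, $(v_t)$ are i.i.d. and mutually independent. Both $w$ and $z$ have mean zero, finite fourth moments, and positive $C^1$ densities with finite Fisher information.

Write $Q=\operatorname{Cov}(w)$. The optimal long-run loss is

$$\mathcal L(\varepsilon)=\inf_\pi\limsup_{T\to\infty}\frac1{2T}\sum_{t\le T}\mathbb E|x_t-m_t|_H^2. \tag{Drifting optimum}$$

## IV. The corrected procedure and the sharp constants

Given $n$ observations with average $\bar y$, define their *corrected mean*

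$$\ell_n(y)=\bar y+\frac1{nI}\sum_{j\le n}\phi(y_j-\bar y).$$

**Lemma 1.** Adding a constant to all the $y_j$ adds that constant to $\ell_n$. The map $\ell_n$ is Lipschitz in the maximum norm. Its variance $\sigma_n^2=\operatorname{Var}\ell_n(v_1,\dots,v_n)$ is at most $(1+o(1))/(nI)$.

**Definition 1 (corrected Kiefer–Wolfowitz round).** A round has a center $X$, a batch size $n$, and for each $i\le d$ a direction $u_i$, a probe size $c_i$ and a gain $a_i$. It queries each of the $2d$ points $X\pm c_iu_i$ exactly $n$ times and computes the corrected means $\ell_i^\pm$. It returns

$$X^+=X-\sum_{i\le d}a_i\,\frac{\ell_i^+-\ell_i^-}{2c_i}\,u_i.$$

All three upper bounds below are attained by sequences of such rounds.

**Theorem 1 (known horizon).** As $T\to\infty$,

$$\mathcal V_T=(1+o(1))\,d\sqrt{T/I}.$$

**Theorem 2 (unknown horizon).** For every $d\ge1$,

$$\max\Big\{\frac3{2\sqrt2},\ \sqrt2\,\big(1-3d^{-1/3}\big)\Big\}\ \le\ \frac{\mathcal A}{d/\sqrt I}\ \le\ \sqrt2.$$

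**Theorem 3 (drifting optimum).** Under Assumption 2, as $\varepsilon\to0$,

$$\mathcal L(\varepsilon)=\Big(\frac32+o(1)\Big)\Big(\frac{\varepsilon^2}{4I}\Big)^{1/3}\operatorname{tr}\Big[(H^{1/2}QH^{1/2})^{1/3}\Big].$$

**Remark 1 (prior knowledge).** The policies for Theorems 1 and 2 use neither $M$ nor the Hessian. The lower bounds persist if $f$ is known to be a quadratic with a given Hessian: take $\chi(x)=x$ in Lemma 2. Such knowledge is thus worth nothing to first order.

**Remark 2 (value of the correction).** With plain averages in place of $\ell_n$, the upper-bound proofs give the same formulas with $\operatorname{Var}(v)$ in place of $1/I$. For Student noise with three degrees of freedom, $\operatorname{Var}(v)=2/I$.

## V. The batched Cramér–Rao lower bound

Fix $f$ in the interior of $\mathcal U$ and $\eta\in(0,1/2)$. After an affine change of variables, $m_f=0$ and $\nabla^2f(0)=\mathrm{Id}$.

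**Lemma 2.** There is a smooth bounded map $\chi$ into $\mathbb R^d$ with the following property. For all small $\theta=(\alpha,b)\in\mathbb R\times\mathbb R^d$, the function $f_\theta=f+\alpha+b^\top\chi$ belongs to $\mathcal U$. Its minimizer $m=m(b)$ is $C^1$ in $b$, with symmetric Jacobian $m'(b)$, and

$$-m'(b)\succeq(1-\eta)\mathrm{Id},\qquad f_\theta(x)-f_\theta(m)\ge\tfrac{1-\eta}2|\chi(x)-m|^2\quad\text{for all }x.$$

Give $\theta$ a prior density $\mu=\psi^2$, where $\psi\ge0$ is smooth and supported in a small closed ball on which Lemma 2 holds. In this section, expectations include the prior. The *data* at time $t$ are the seed and $y_1,\dots,y_t$. Put

$$\xi_t=\chi(x_t),\qquad \bar\xi_t=\frac1t\sum_{s\le t}\xi_s,\qquad D(t)=\mathbb E\sum_{s\le t}|\xi_s-m|^2.$$

By Lemma 2, every policy satisfies

$$\sup_{g\in\mathcal U}R_t(\pi,g)\ge\tfrac{1-\eta}2D(t). \tag{5.1}$$

**Lemma 3 (Cramér–Rao bound in data-dependent directions).** Let $\hat m$ be a bounded estimator and $\Pi$ an orthogonal projection of rank at least $r$, both measurable functions of the data at time $t$. Then

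$$\mathbb E|\hat m-m|^2\cdot\Big(\mathbb E\sum_{s\le t}|\Pi(\xi_s-\bar\xi_t)|^2+E_t\Big)\ \ge\ B_r:=\frac{(1-\eta)^2r^2}{I},$$

where $E_t=C(1+\sqrt{D(t)})$. The constant $C$ does not depend on $t$, $\Pi$, $\hat m$ or the policy.

### A. One batch: the lower bound in Theorem 1

Let $W(t)=\mathbb E\sum_{s\le t}|\xi_s-\bar\xi_t|^2$, so that

$$D(t)=W(t)+t\,\mathbb E|\bar\xi_t-m|^2. \tag{5.2}$$

Lemma 3 with $\Pi=\mathrm{Id}$ and $\hat m=\bar\xi_T$ gives

$$D(T)+E_T\ge W(T)+E_T+\frac{TB_d}{W(T)+E_T}\ge2\sqrt{TB_d}.$$

Hence $D(T)\ge2(1-\eta)d\sqrt{T/I}-O(T^{1/4})$, uniformly over policies. Apply (5.1) and let $\eta\downarrow0$. ∎

### B. Many batches: the lower bounds in Theorem 2

Fix a policy. By (5.1) we may assume that $\limsup D(t)/\sqrt t$ is finite. Let $\rho$ be any larger number. Then $D(t)\le\rho\sqrt t$ for large $t$, and $E_t=O(t^{1/4})$.

**Step I: large dimension.** Let $d\ge2$, $k=\lceil d^{2/3}\rceil$ and $\kappa=1-d^{-1/3}$. Set $t_0=0$ and $t_j=\lceil T\kappa^{-2j}\rceil$ for $1\le j\le k$. Let $\xi^{(j)}$ be the mean of $\xi_s$ over the batch $(t_{j-1},t_j]$. Let $W_j$ be the expected total scatter of the first $j$ batches, each about its own mean. Then

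$$D(t_j)=W_j+\sum_{l\le j}(t_l-t_{l-1})\,\mathbb E|\xi^{(l)}-m|^2. \tag{5.3}$$

At time $t_j$, let $\Pi$ project onto the orthogonal complement of $\{\xi^{(l)}-\xi^{(1)}:l\le j\}$. Its rank is at least $r=d-k+1\ge\kappa d$. For $s$ in batch $l$ we have $\Pi(\xi_s-\bar\xi_{t_j})=\Pi(\xi_s-\xi^{(l)})$. Lemma 3 therefore gives

$$\mathbb E|\xi^{(j)}-m|^2\ge\frac{B_r}{\omega_j\sqrt{t_j}},\qquad\text{where }\ \omega_j=\frac{W_j+E_{t_j}}{\sqrt{t_j}}.$$

Insert this in (5.3) and divide by $\sqrt{t_j}$. As $T\to\infty$,

$$\rho+o(1)\ge\omega_j+(1-o(1))B_r(1-\kappa^2)\sum_{l\le j}\frac{\kappa^{j-l}}{\omega_l}.$$

Sum over $j\le k$. The coefficient of $1/\omega_l$ becomes $(1-o(1))B_r(1+\kappa)(1-\kappa^{k-l+1})$. Using $\omega+B/\omega\ge2\sqrt B$ and letting $T\to\infty$, we get

$$k\rho\ge2\sqrt{B_r(1+\kappa)}\sum_{l\le k}\sqrt{1-\kappa^{k-l+1}}\ge2\sqrt{B_r(1+\kappa)}\Big(k-\frac1{1-\kappa}\Big).$$

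The last factor is at least $k\kappa$, and $\sqrt{1+\kappa}\ge\sqrt2\,\kappa$. Thus

$$\rho\ge2\sqrt2\,(1-\eta)\,\kappa^3d/\sqrt I,\qquad \kappa^3\ge1-3d^{-1/3}. \tag{5.4}$$

**Step II: every dimension.** The idea is that the running mean of the queries cannot follow the posterior mean at no cost. Let $\hat m_t$ be the posterior mean of $m$ given the data at time $t$. Define

$$p_t=\mathbb E|m-\hat m_t|^2,\quad U_t=\mathbb E|\xi_{t+1}-\hat m_t|^2,\quad Y_t=t(\bar\xi_t-\hat m_t),\quad Z_t=\mathbb E|Y_t|^2.$$

Orthogonality and (5.2) give

$$D(t+1)-D(t)=U_t+p_t,\qquad D(t)=W(t)+Z_t/t+tp_t. \tag{5.5}$$

In particular, $Z_t=O(t^{3/2})$ and $p_t=O(t^{-1/2})$. Next,

$$Y_{t+1}=Y_t+(\xi_{t+1}-\hat m_t)-(t+1)(\hat m_{t+1}-\hat m_t).$$

The martingale increment $\hat m_{t+1}-\hat m_t$ is orthogonal to the other terms and has second moment $p_t-p_{t+1}$. Since $2|Y||u|\le\frac3{2t}|Y|^2+\frac{2t}3|u|^2$,

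$$Z_{t+1}-Z_t\ge-\frac3{2t}Z_t-\frac{2t}3U_t+t^2(p_t-p_{t+1}). \tag{5.6}$$

Let $\bar Z,\bar p,\bar U$ be the sums over $t\le T$ of $t^{-5/2}Z_t$, $t^{-1/2}p_t$, $t^{-1/2}U_t$, each divided by $\log T$. Multiply the first identity in (5.5) by $t^{-1/2}$, multiply (5.6) by $t^{-3/2}$, and sum by parts. All boundary terms and discretization errors are $O(1)$. This yields

$$\bar U+\bar p\le\tfrac12\rho+o(1),\qquad \tfrac32\bar Z\ge-\tfrac32\bar Z-\tfrac23\bar U+\tfrac12\bar p-o(1).$$

Eliminating $\bar U$ gives

$$\bar Z\ge\tfrac7{18}\bar p-\tfrac19\rho-o(1). \tag{5.7}$$

By Lemma 3, $p_t(W(t)+E_t)\ge B_d$. Hence

$$\frac{W(t)+E_t}{\sqrt t}+\frac{25}{18}\sqrt t\,p_t\ge\frac{10}{3\sqrt2}\sqrt{B_d}.$$

Substitute $W(t)$ from (5.5), and sum over $t\le T$ with weights $1/(t\log T)$. Together with (5.7), this gives

$$\frac{10}{3\sqrt2}\sqrt{B_d}\le\rho-\bar Z+\tfrac7{18}\bar p+o(1)\le\tfrac{10}9\rho+o(1).$$

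So $\rho\ge3\sqrt{B_d/2}$. Combine this and (5.4) with (5.1), and let $\eta\downarrow0$. ∎

## VI. The lower bound for a drifting optimum

Change coordinates so that $H=\mathrm{Id}$ and $Q=\operatorname{diag}(q_1,\dots,q_d)$. Define

$$\gamma_i=\Big(\frac{\varepsilon^2q_i}{4I}\Big)^{1/3},\qquad \lambda_i=2I\gamma_i^2,\qquad\text{so that}\quad\frac{\lambda_i^2}{\varepsilon^2q_i}=I\gamma_i. \tag{6.1}$$

Theorem 3 then asserts that $\mathcal L(\varepsilon)=(\frac32+o(1))\sum_i\gamma_i$.

Let $p$ be the density of $w$, and let $\phi_w,\phi_z$ be the negative scores of $w,z$. Shifting each $w_t$ by a constant would bring the Fisher information of $w$ into the bound. Only long sums of the $w_t$ need to be shifted, and the next lemma lets us do that at nearly the Gaussian cost.

**Lemma 4.** For each $i$ and $\eta>0$ there is a compactly supported $C^1$ vector field $V$ with $\mathbb EV(w)=e_i$, such that $\zeta=-\operatorname{div}(pV)/p$ satisfies $\mathbb E\zeta(w)=0$ and $\mathbb E\zeta(w)^2\le(1+\eta)/q_i$.

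Fix $\eta$, a policy and $T\ge\varepsilon^{-2}$. Write $\Delta_t=x_t-m_t$, and let $\langle\cdot\rangle$ denote the average over $1\le t\le T$. We may assume $\langle\mathbb E|\Delta_t|^2\rangle\le4\sum_i\gamma_i$, since otherwise the desired bound holds for this $T$. Below, $o(1)$ refers to $\varepsilon\to0$ and is uniform in such policies and $T$.

**Step I: the sliding batch.** Take the batch length $\tau=\varepsilon^{-7/6}$. Since $\lambda_i=\Theta(\varepsilon^{4/3})$,

$$\tau\varepsilon\to\infty,\qquad\tau\lambda_i\to0,\qquad\lambda_i/\varepsilon\to0. \tag{6.2}$$

Set $s_0=s_1=g_0=0$. For $t\ge1$ let $g_t=\Delta_t-s_t$ and $s_{t+1}=s_t+g_t/\tau$. Then $2s_t^\top g_t=\tau(|s_{t+1}|^2-|s_t|^2)-|g_t|^2/\tau$. Summing gives the analogue of (5.2):

$$\langle\mathbb E|\Delta_t|^2\rangle\ge(1-1/\tau)\langle\mathbb E|g_t|^2\rangle+\langle\mathbb E|s_t|^2\rangle. \tag{6.3}$$

All three averages are therefore $O(\varepsilon^{2/3})$.

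By linearity $s_t=\bar x_t-\bar m_t$, where $\bar x_t$ and $\bar m_t$ are the same moving averages of the queries and of the minimizers. We have

$$m_{t+1}-\bar m_{t+1}=(1-1/\tau)(m_t-\bar m_t)+\varepsilon w_{t+1},$$

so $\mathbb E|m_t-\bar m_t|^2\le C\varepsilon^2\tau=o(\varepsilon^{2/3})$.

Fix $i$, and abbreviate $\gamma=\gamma_i$ and $\lambda=\lambda_i$. Put $F_t=(m_t-\bar x_t)_i$ and $G_i=\langle\mathbb Eg_{t,i}^2\rangle$. Then

$$\langle\mathbb Es_{t,i}^2\rangle\ge\langle\mathbb EF_t^2\rangle-o(\varepsilon^{2/3}). \tag{6.4}$$

**Step II: the perturbation.** Fix $t\le T$. For $0\le j\le t$ let $\omega_j=e^{-\lambda(t-j)}$ and $\beta_j=\omega_j-\omega_0$. The increments $\dot\beta_j=\beta_j-\beta_{j-1}$ lie in $[0,\lambda\omega_j]$. With $V$ from Lemma 4, define

$$r_0=0,\qquad r_j=(1-1/\tau)r_{j-1}+\dot\beta_j\,(V(w_j)-e_i).$$

This is a weighted sum of independent, bounded, centered vectors. Hence

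$$\mathbb Er_j=0,\qquad|r_j|\le C\tau\lambda\omega_j,\qquad\mathbb E|r_j|^2\le C\tau\lambda^2\omega_j^2. \tag{6.5}$$

Hold the seed and $y_1,\dots,y_t$ fixed. This fixes the queries. On the variables $(w_j,z_j)_{j\le t}$, consider the vector field $\mathsf X$ with components

$$\delta w_j=\frac{\dot\beta_jV(w_j)-r_{j-1}/\tau}{\varepsilon},\qquad \delta z_j=\frac{\beta_js_{j,i}-\beta_{j-1}s_{j-1,i}}\varepsilon=\frac{\beta_jg_{j-1,i}/\tau+\dot\beta_js_{j-1,i}}{\varepsilon}.$$

Let $\delta$ also denote differentiation along $\mathsf X$. Since $v_j=y_j-\alpha_j-\frac12|\Delta_j|^2$,

$$\delta m_j=\beta_je_i+r_j,\qquad\delta\alpha_j=\beta_js_{j,i},\qquad\delta v_j=\beta_jg_{j,i}+\Delta_j^\top r_j.$$

The perturbation of $\alpha_j$ has thus removed the batch mean $s_j$ from the leading term of $\delta v_j$.

Given the seed, the joint density $P$ of $(w_j,z_j,y_j)_{j\le t}$ is the product of the densities of the $w_j$, $z_j$ and $v_j$. With the observations fixed, $r_{j-1}$ does not depend on $w_j$, and $\delta z_j$ does not depend on $z_j$. Therefore

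$$S_t:=-\frac{\operatorname{div}(P\mathsf X)}P=\sum_{j\le t}\Big[\frac{\dot\beta_j\zeta(w_j)-r_{j-1}^\top\phi_w(w_j)/\tau}\varepsilon+\phi_z(z_j)\,\delta z_j+\phi(v_j)\,\delta v_j\Big].$$

The variables $F_t$, $\mathsf X$ and $S_t$ are square integrable, and $\delta F_t$ is bounded. So, for almost all data, the $C^1$ field $F_tP\mathsf X$ and its divergence are integrable in $(w,z)$. The divergence then integrates to zero, which gives

$$\mathbb E[F_tS_t]=\mathbb E[\delta F_t]=\beta_t=1-e^{-\lambda t}. \tag{6.6}$$

**Step III: the information.** Reveal the noises in the order $w_1,z_1,v_1,w_2,\dots$. The $3t$ terms of $S_t$ are then martingale differences, hence orthogonal. By (6.1), (6.2) and (6.5), the three terms with index $j$ have second moments at most $\omega_j^2$ times, respectively,

$$(1+\eta+o(1))I\gamma,\qquad o(1)\,\mathbb E\big(|g_{j-1}|^2+|s_{j-1}|^2\big),\qquad I\,\mathbb Eg_{j,i}^2+o(1)\,\mathbb E\big(|g_j|^2+|\Delta_j|^2\big).$$

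Average over $t$, using $\sum_{t\ge j}e^{-2\lambda(t-j)}=(1+o(1))/(2\lambda)$. We obtain

$$\langle\mathbb ES_t^2\rangle\le(1+\eta+o(1))\frac{I(\gamma+G_i)}{2\lambda}=(1+\eta+o(1))\frac{\gamma+G_i}{4\gamma^2}.$$

Since $\lambda T\to\infty$, (6.6) and Cauchy–Schwarz give $\langle\mathbb EF_t^2\rangle\langle\mathbb ES_t^2\rangle\ge1-o(1)$. With (6.3) and (6.4),

$$\langle\mathbb E|\Delta_t|^2\rangle\ge(1-\eta-o(1))\sum_i\Big(G_i+\frac{4\gamma_i^2}{\gamma_i+G_i}\Big)-o(\varepsilon^{2/3}).$$

Each summand is at least $3\gamma_i$, because $(\gamma_i+G_i)+4\gamma_i^2/(\gamma_i+G_i)\ge4\gamma_i$. Halve, and let $T\to\infty$, $\varepsilon\to0$ and $\eta\to0$ in that order. This proves the lower bound in Theorem 3. ∎

## VII. The upper bounds for a fixed objective

Let $f\in\mathcal F_M$, $m=m_f$ and $H=\nabla^2f(m)\succeq(2/M)\mathrm{Id}$. All estimates in this section are uniform over $\mathcal F_M$.

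Round $k\ge2$ is preceded by a cheap *pilot*. With $\nu=\nu_k=1/\lceil\log k\rceil$, query each point of $\nu\mathbb Z^d\cap\mathcal X$ exactly $\nu^{-8}$ times. Let $\hat f$ be the sample median at each grid point, and let $\hat m_k$ minimize $\hat f$. Put

$$(\hat H_k)_{ij}=\nu^{-2}\big[\hat f(\hat m_k+\nu e_i+\nu e_j)-\hat f(\hat m_k+\nu e_i)-\hat f(\hat m_k+\nu e_j)+\hat f(\hat m_k)\big].$$

If this matrix is undefined or not positive definite, use $\mathrm{Id}$ instead. To *reset* a point $X$ means to replace it by $\hat m_k$ if $X\notin\mathcal X$ or $|X-\hat m_k|>\sqrt{\nu_k}$, and to keep it otherwise. Round $k$ uses the directions $u_i=\hat H_k^{-1/2}e_i$. Any query outside $\mathcal X$ is projected onto $\mathcal X$.

**Lemma 5.** There is an event $\mathcal G_k$, determined by pilot $k$ and of probability $1-O(k^{-10})$, on which the following hold for large $k$.

(a) A reset does not increase $|X-m|_H$.

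(b) Consider a round with a center $X$ that has been reset, batch size $n\ge k^2$, common probe size $c\le\sqrt{\nu_k}$ and common gain $a\in(0,1]$. Its regret is at most $(1+o(1))\,dn\,(|X-m|_H^2+c^2)$. Conditionally on the past,

$$\mathbb E|X^+-m|_H^2\le\big((1-a)^2+o(1)a\big)|X-m|_H^2+o(1)\,ac^2+(1+o(1))\frac{a^2d}{2nIc^2}.$$

Here $o(1)\to0$ as $k\to\infty$, uniformly in $X,n,c,a$.

**Unknown horizon.** Start at any point. For $k=2,3,\dots$, run the pilot, reset the current point to obtain $X_k$, and run a round with

$$n_k=k^2,\qquad a_k=\frac3{2k},\qquad c_k^4=\frac{3d}{4Ik^3}.$$

Let $P_k=\mathbb E|X_k-m|_H^2$. The centers lie in $\mathcal X$, so a failure of $\mathcal G_k$ or $\mathcal G_{k+1}$ contributes $O(k^{-10})$ to $P_{k+1}$. Also $a_k^2d/(2n_kIc_k^2)=\frac3{2k}c_k^2$. Lemma 5 gives

$$P_{k+1}\le\Big(1-\frac{3-o(1)}k\Big)P_k+\frac{3/2+o(1)}kc_k^2.$$

Since $c_k^2/c_{k+1}^2=1+(3/2+o(1))/k$, the ratio $b_k=P_k/c_k^2$ satisfies

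$$b_{k+1}\le\Big(1-\frac{3/2-o(1)}k\Big)b_k+\frac{3/2+o(1)}k.$$

As $\sum1/k=\infty$, it follows that $\limsup b_k\le1$.

The pilots up to round $K$ use $O(K\log^{d+8}K)$ queries. Rounds whose pilot fails contribute $O(1)$ expected regret in total. The regret through round $K$ is therefore at most

$$(1+o(1))\sum_{k\le K}2dk^2c_k^2=(1+o(1))\,d\sqrt{\frac{4dK^3}{3I}}.$$

If period $T$ falls in round $K$ or its pilot, then $T=(1+o(1))\,2dK^3/3$. Hence $R_T\le(1+o(1))\,d\sqrt{2T/I}$, which completes the proof of Theorem 2. ∎

**Known horizon.** Fix $\delta\in(0,1/4)$. Follow the preceding policy up to the first reset after time $\delta T$. This reset has a deterministic index $k\sim(3\delta T/(2d))^{1/3}$. The regret so far is $O(\sqrt{\delta T})$, and $P_k=O((\delta T)^{-1/2})$. For large $T$, the constants in both bounds do not depend on $\delta$.

Now run a single round with

$$n=\Big\lceil\frac{\delta T}{2d}\Big\rceil,\qquad a=1,\qquad c^2=\frac d{\delta\sqrt{IT}}.$$

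Reset its output using the same pilot, and query the resulting point until time $T$.

A failure of $\mathcal G_k$ contributes $O(Tk^{-10})=o(1)$. On $\mathcal G_k$, Lemma 5 bounds the expected regret of the round by

$$(1+o(1))\frac{\delta T}2(P_k+c^2)=(1+o(1))\frac d2\sqrt{T/I}+O(\sqrt{\delta T}).$$

The same lemma bounds the expected squared $H$-error of the final point on $\mathcal G_k$ by

$$o(P_k+c^2)+(1+o(1))\frac d{2nIc^2}=(1+o(1))\frac d{\sqrt{IT}}.$$

That point is within $O(\sqrt{\nu_k})$ of $m$. By Taylor's theorem, the remaining periods cost at most $(1+o(1))\frac d2\sqrt{T/I}$. Add the three contributions, let $T\to\infty$, and then let $\delta\downarrow0$. This completes the proof of Theorem 1. ∎

## VIII. The upper bound for a drifting optimum

Use the coordinates and notation of (6.1). Fix $n$, on which constants may now depend. Starting at $0$, repeat the round of Definition 1 with

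$$u_i=e_i,\qquad c_i^2=d\gamma_i,\qquad a_i=2dn\lambda_i.$$

Let $\Delta^k$ be the center minus the minimizer at the start of round $k$. Let $\Lambda=\varepsilon\sum(|w_t|+|z_t|)$, summed over that round. It is independent of $\Delta^k$. Compared with an objective frozen at the start of the round, each observation changes by at most $\Lambda(1+|\Delta^k|+\max_ic_i)+\Lambda^2$.

For the frozen quadratic, the central difference in direction $i$ equals $\Delta^k_i$ exactly. By Lemma 1 and $c_i=\Theta(\varepsilon^{1/3})$,

$$\Delta_i^{k+1}=(1-a_i)\Delta_i^k-\frac{a_iN_i^k}{2c_i}-\varepsilon\sum_{t\in\text{round }k}w_{t,i}+a_i\varrho_i^k,\qquad\|\varrho_i^k\|_2\le C\varepsilon^{2/3}\big(1+\|\Delta^k\|_2\big).$$

Here $N_i^k$ is the difference of two independent copies of $\ell_n(v_1,\dots,v_n)$. It has mean zero and variance $2\sigma_n^2$, and is independent of the past and of the $w_t$.

Let $\tilde\Delta^k$ solve the same recursion without $\varrho$, starting at $0$. For small $\varepsilon$ its coordinates are stable autoregressions, and

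$$\mathbb E(\tilde\Delta_i^k)^2\le\frac{a_i^2\sigma_n^2/(2c_i^2)+2dn\varepsilon^2q_i}{2a_i-a_i^2}=(1+o(1))(nI\sigma_n^2+1)\gamma_i.$$

Since $\sum_{l\ge0}a_i(1-a_i)^l=1$,

$$\max_{l\le k}\|\Delta^l-\tilde\Delta^l\|_2\le C\varepsilon^{2/3}\Big(1+\max_{l\le k}\|\Delta^l\|_2\Big).$$

By the triangle inequality, for small $\varepsilon$ the left side is $O(\varepsilon^{2/3})=o(\varepsilon^{1/3})$, uniformly in $k$. The expected loss per period in round $k$ is thus

$$\frac12\Big(\mathbb E|\Delta^k|^2+\frac1d\sum_ic_i^2\Big)+o(\varepsilon^{2/3})\le\frac{2+nI\sigma_n^2+o(1)}2\sum_i\gamma_i.$$

Let $\varepsilon\to0$ and then $n\to\infty$. By Lemma 1, this completes the proof of Theorem 3. ∎

## IX. Concluding Remarks

With a known horizon, the first-order cost of bandit optimization depends only on the dimension and the Fisher information of the noise. It is attained by probing early and then committing, with half of the regret spent on probing. Under drift, probing never stops, and our policy spends one third of its loss on it.

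Some cases remain open. Theorem 2 identifies the unknown-horizon constant only as $d\to\infty$, and for fixed $d$ gives an interval. Theorem 3 uses the drift of the minimum value in an essential way, and we do not determine the constant when that value is fixed. Finally, the results are asymptotic and assume a known noise density.

## Appendix: Proofs of Lemmas 1–5

**Proof of Lemma 1.** Equivariance is immediate, and $1+2\|\phi'\|_\infty/I$ is a Lipschitz constant. Write

$$\ell_n(v)=\frac1{nI}\sum_j\phi(v_j)+\bar vK_n,\qquad K_n=1-\frac1{nI}\sum_j\int_0^1\phi'(v_j-s\bar v)\,ds.$$

The first term has second moment $1/(nI)$. The variables $K_n$ are uniformly bounded. They tend to $0$ in probability, by the law of large numbers and the bound on $\phi''$.

The variables $n\bar v^2$ converge in law by the central limit theorem, and their means equal the mean of the limit. They are therefore uniformly integrable, and $n\,\mathbb E[\bar v^2K_n^2]\to0$. Hence $n\,\mathbb E\ell_n(v)^2\to1/I$. ∎

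**Proof of Lemma 2.** Choose a ball $\{|x|\le r\}$ in the interior of the domain on which $\|\nabla^2f-\mathrm{Id}\|\le\eta/2$. Let $\chi(x)=g(|x|)x$, where $g$ is smooth with values in $[0,1]$, equals $1$ on $[0,r/2]$ and vanishes on $[r,\infty)$. Since $f$ is interior to $\mathcal U$, we have $f_\theta\in\mathcal U$ for small $\theta$.

By the inverse function theorem, $\nabla f(m)=-b$ has a $C^1$ solution near $0$. It satisfies $-m'(b)=\nabla^2f(m)^{-1}\succeq(1-\eta)\mathrm{Id}$.

For $|x|\le r/2$, the growth inequality follows from Taylor's theorem at $m$. On the compact remainder of the domain, the continuous function $f(x)-f(0)-\frac{1-\eta}2|\chi(x)|^2$ is strictly positive. Indeed, it is at least $\eta|x|^2/4$ for $|x|\le r$, and it equals $f(x)-f(0)$ beyond. By uniform continuity, the inequality persists there for small $\theta$. It also shows that $m$ is the minimizer. ∎

**Proof of Lemma 3.** Given the seed, the joint density of $\theta$ and the observations is

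$$P=\mu(\theta)\prod_{s\le t}h(v_s),\qquad v_s=y_s-f(x_s)-\alpha-b^\top\xi_s.$$

Fix the data, so that $\Pi$, $\hat m$ and all the $\xi_s$ are constants. Let $\partial_i$ be the derivative in $\theta=(\alpha,b)$ along the vector $(-\bar\xi_t^\top\Pi e_i,\ \Pi e_i)$. This vector is bounded uniformly in the data, and

$$\partial_iv_s=-\big(\Pi(\xi_s-\bar\xi_t)\big)_i.$$

Put $S_i=\partial_i\log P$ on $\{\mu>0\}$. The function $P$ is $C^2$ with compact support in $\theta$, so $\int\partial_i^2P\,d\theta=0$. Its first two derivatives vanish where $\mu=0$, because $\psi\ge0$. Also,

$$\mu\nabla^2\log\mu=2\psi\nabla^2\psi-2\nabla\psi\nabla\psi^\top$$

is bounded on $\{\mu>0\}$. Integrating first in $\theta$ and then over the data gives

$$\mathbb E|S|^2=-\sum_i\mathbb E\,\partial_i^2\log P\le C+\mathbb E\sum_{s\le t}\phi'(v_s)|\Pi(\xi_s-\bar\xi_t)|^2. \tag{A.1}$$

We next replace $\phi'$ by its mean. Let $\tilde\phi_s=\phi'(v_s)-I$, $\Delta_s=\xi_s-m$ and $\bar\Delta=\bar\xi_t-m$. The replacement changes the sum in (A.1) by $\operatorname{tr}(\Pi G)$, where

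$$G=\sum_s\tilde\phi_s\Delta_s\Delta_s^\top-\bar\Delta\sum_s\tilde\phi_s\Delta_s^\top-\Big(\sum_s\tilde\phi_s\Delta_s\Big)\bar\Delta^\top+\bar\Delta\bar\Delta^\top\sum_s\tilde\phi_s.$$

Each sum is a martingale in the filtration generated by $\theta$, the seed and the noises. The $\Delta_s$ and $\tilde\phi_s$ are bounded, so the first three terms have expected norm at most $C\sqrt{D(t)}$. The last has expected norm at most $C\|\bar\Delta\|_2\sqrt t\le C\sqrt{D(t)}$. Thus

$$\mathbb E|S|^2\le I\Big(\mathbb E\sum_{s\le t}|\Pi(\xi_s-\bar\xi_t)|^2+E_t\Big).$$

Finally, integration by parts in $\theta$ for fixed data gives $\mathbb E[(\hat m-m)^\top S]=\mathbb E\operatorname{tr}(m'(b)\Pi)$. By Lemma 2, this is at most $-(1-\eta)r$. Cauchy–Schwarz finishes the proof. ∎

**Proof of Lemma 4.** Since $p$ is positive and $C^1$, the product $pV$ ranges over all compactly supported $C^1$ fields as $V$ does. The associated functions $\zeta$ form a linear space of centered elements of $L^2(p)$.

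If $g\in L^2(p)$ is orthogonal to this space, then $g$ is locally integrable and has zero distributional gradient, so it is constant. The space is therefore dense among the centered functions.

For each $j$, choose a sequence of fields $V_j$ with $\zeta_j\to w_j/q_j$ in $L^2(p)$. Integration by parts gives $\mathbb EV_j(w)=\mathbb E[w\,\zeta_j(w)]\to e_j$. Hence a linear combination of $V_1,\dots,V_d$, with coefficient vector tending to $e_i$, has mean exactly $e_i$. Its function $\zeta$ tends to $w_i/q_i$, whose second moment is $1/q_i$. ∎

**Proof of Lemma 5.** Let $\mathcal G_k$ be the event that $|\hat f-f-\operatorname{med}(v)|\le\nu^3$ at every grid point. Since $h$ is positive and continuous, Hoeffding's inequality gives

$$\mathbb P(\mathcal G_k^c)\le C\nu^{-d}e^{-\nu^{-2}/C}=O(k^{-10}).$$

On $\mathcal G_k$, comparison with the grid point nearest to $m$ gives $f(\hat m_k)-f(m)\le C\nu^2$. So $|\hat m_k-m|\le C\nu$, and Taylor's theorem gives $\|\hat H_k-H\|\le C\nu$ for large $k$.

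(a) A point that is replaced lies at distance at least $\min\{1/M,\sqrt\nu-C\nu\}$ from $m$. Its replacement is within $C\nu$ of $m$. The claim follows because $|\cdot|$ and $|\cdot|_H$ are uniformly equivalent.

(b) All queries lie within $C\sqrt\nu$ of $m$, so none is projected. At these points $f(x)-f(m)=(\frac12+o(1))|x-m|_H^2$. Also $|u_i|_H^2=1+o(1)$. Summing over both signs and all $i$ gives the regret bound.

By equivariance of $\ell_n$ and Taylor's theorem,

$$\frac{\ell_i^+-\ell_i^-}{2c}=u_i^\top H(X-m)+O(|X-m|^2+c^2)+\frac{N_i}{2c}.$$

Given the past, the remainder is deterministic, and the $N_i$ are independent and centered with variance $2\sigma_n^2$. Since $\sum_iu_iu_i^\top=\hat H_k^{-1}$, the conditional mean of $X^+-m$ has $H$-norm at most

$$(1-a+o(1)a)|X-m|_H+o(1)\,ac.$$

Its conditional variance in the same norm is

$$\frac{a^2\sigma_n^2}{2c^2}\sum_i|u_i|_H^2\le(1+o(1))\frac{a^2d}{2nIc^2},$$

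by Lemma 1. Square the first bound, use $2c|X-m|_H\le c^2+|X-m|_H^2$, and add the second. ∎
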